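\documentclass[11pt]{article}
\usepackage[total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{\bf Every large connected directed graph is antimagic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A directed graph with $m$ arcs is antimagic if its arcs can be numbered $1,\ldots,m$ so that no two vertices have the same net inflow. Hefetz, M\"utze, and Schwartz asked whether every orientation of every connected graph on at least four vertices is antimagic. We prove that this holds with at most finitely many exceptions. The result remains true when $\{1,\ldots,m\}$ is replaced by any set of $m$ positive reals and the signs at the two ends of each edge are prescribed arbitrarily. We also prove that every sufficiently large undirected graph with minimum degree at least two is antimagic with respect to any vertex weights and any set of real labels. This confirms, for large graphs, a conjecture of Deng and Yu on minimum degree three.
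\end{abstract}

\section{Introduction}
Graphs in this paper are finite and simple, and a directed graph is an orientation of such a graph. A graph with $m$ edges is {\it antimagic\/} if its edges can be labeled bijectively by $1,\ldots,m$ so that the sums of the labels at the vertices are distinct. Hartsfield and Ringel~\cite{HR} conjectured that $K_2$ is the only connected graph without this property. Alon, Kaplan, Lev, Roditty, and Yuster~\cite{AKLRY} verified the conjecture for $n$-vertex graphs with minimum degree at least $C\log n$, and Eccles~\cite{E} for graphs whose average degree exceeds a large constant. It also holds for regular graphs~\cite{BBV,CLPZ}.

In the directed version, due to Hefetz, M\"utze, and Schwartz~\cite{HMS}, a label is added at the head of its arc and subtracted at the tail. They conjectured that every connected graph has {\it some\/} antimagic orientation. Shan~\cite{S} proved this for graphs with minimum degree at least $33$ and for bipartite graphs without vertices of degree $0$ or $2$. Hefetz, M\"utze, and Schwartz also raised the stronger question in which the orientation is given.

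\begin{question}[\cite{HMS}]\label{q}
If $G$ is connected and has at least four vertices, is every orientation of $G$ antimagic?
\end{question}

The directed path and the directed cycle on three vertices are not antimagic. In~\cite{HMS} the answer is shown to be positive for stars, wheels, complete graphs, and graphs with minimum degree at least $C\log n$. We know of no earlier result that covers all trees, or all graphs with minimum degree at least some constant. The constructions in~\cite{S} separate vertices by making some sums positive and others negative, and this is not possible when the orientation is prescribed.

A second strengthening adds a prescribed real weight to each vertex sum; see Hefetz~\cite{H} and Wong and Zhu~\cite{WZ}. An undirected graph that is antimagic for all weights is called {\it weighted-$0$-antimagic}. Matamala and Zamora~\cite{MZ} allowed arbitrary sets of positive labels as well, and settled the case of graphs with a spanning $K_{p,q}$, where $p,q\ge3$. Recently, Deng and Yu~\cite{DY} proved that graphs with minimum degree at least seven are weighted-$0$-antimagic. The $4$-cycle is not, and they proposed the following.

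\begin{conjecture}[\cite{DY}]\label{c}
Minimum degree at least three implies that a graph is weighted-$0$-antimagic.
\end{conjecture}

We treat the two problems together. A {\it bidirected graph\/} is a graph $G$ with a sign $\eps(v,e)\in\{1,-1\}$ for each edge $e$ and each end $v$ of $e$. We put $\eps(v,e)=0$ if $v\notin e$. Directed graphs are those in which the two signs on each edge are opposite, and undirected graphs are those in which all signs are positive. Let $L$ be a set of $|E(G)|$ reals and let $w:V(G)\to\R$. A {\it labeling\/} is a bijection $\sigma:E(G)\to L$. It is {\it antimagic\/} if the sums
$$s(v)=w(v)+\sum_{e}\eps(v,e)\sigma(e)$$
are pairwise distinct. When no weights are mentioned, $w\equiv0$. There is an absolute constant $n_0$ for which the following two theorems hold.

\begin{theorem}\label{th1}
Let $G$ be a bidirected graph with $n\ge n_0$ vertices and $\delta(G)\ge2$. For every set $L$ of $|E(G)|$ reals and every $w:V(G)\to\R$, there is an antimagic labeling, unless some two vertices have equal sums under every labeling. This exception requires the underlying graph to be $K_{2,n-2}$, and it does not occur if $G$ is undirected.
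\end{theorem}

\begin{theorem}\label{th2}
Let $G$ be a connected bidirected graph with at least $n_0$ vertices. For every set $L$ of $|E(G)|$ positive reals, there is an antimagic labeling. In particular, every connected directed graph with at least $n_0$ vertices is antimagic.
\end{theorem}

Thus Question~\ref{q} and Conjecture~\ref{c} each have at most finitely many counterexamples. We do not compute $n_0$, and the proofs say nothing about smaller graphs. The structural hypotheses cannot be omitted. In an undirected star, a suitable weight at the center forces a tie with a leaf. Also, the disjoint union of a directed path on three vertices and any number of single arcs is not antimagic: if the path has labels $x,y$, then its middle sum $x-y$ is $-x$, or $y$, or the sum at an end of a single arc.

If a positive proportion of the vertices are not leaves, we obtain a nearly antimagic labeling from a hypergraph matching theorem of Ehard, Glock, and Joos~\cite{EGJ}. We keep a random set of possible sums in reserve, and remove the remaining ties by exchanges of labels that move sums into this set. If almost all vertices are leaves, their sums may occupy almost all of $L$, and we use a deterministic argument based on Pollard's inequality~\cite{P} instead. Semi-random methods were applied to graceful labelings in~\cite{AAGH}. Treating labeled edges as vertex weights, and correcting sums by exchanges, are familiar devices; see for instance~\cite{E}.

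Section 2 collects the tools. Section 3 proves a slightly more general form of Theorem~\ref{th1}, and Section 4 completes the proof of Theorem~\ref{th2}.

\section{Notation and Preliminary Lemmas}

A {\it leaf\/} is a vertex of degree one in $G$, and is {\it positive\/} or {\it negative\/} according to its sign. The other vertices are {\it inner}. Given a spanning subgraph $H$, a {\it stub\/} is an inner vertex of degree one in $H$. We write $x_+=\max\{x,0\}$. Asymptotic notation refers to $n\to\infty$.

If the label $y$ of an edge $e$ is exchanged with the label $x$ of an edge $g$, then the sum at $v$ becomes
\begin{equation}\label{swap}
s(v)+\big(\eps(v,e)-\eps(v,g)\big)(x-y).
\end{equation}
For distinct vertices $u,v$, let $c_{uv}(e)=\eps(u,e)-\eps(v,e)$. By~\eqref{swap}, $s(u)-s(v)$ is independent of the labeling if and only if $c_{uv}$ is constant. We call $u,v$ {\it locked\/} if $s(u)=s(v)$ under every labeling. If all components have at least three vertices, then some edge contains exactly one of $u,v$, so a constant $c_{uv}$ equals $1$ or $-1$.

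We often use the following fact, which is seen by moving from the $a$ smallest elements to the $a$ largest, one step at a time:
\begin{equation}\label{subsets}
\text{the $a$-subsets of a set of $a+b$ reals have more than $ab$ different sums.}
\end{equation}
The next lemma is the easy real version of Pollard's inequality~\cite{P}.

\begin{lemma}\label{pollard}
Let $A,B\subseteq\R$ be finite, and let $r(t)$ count the pairs $(a,b)\in A\times B$ with $a+b=t$. For each integer $j$ with $0\le j\le\min\{|A|,|B|\}$, we have $\sum_t(r(t)-j)_+\le(|A|-j)(|B|-j)$.
\end{lemma}
\begin{proof}
This is clear for $j=0$. The pairs with $a=\min A$ or $b=\max B$ have distinct sums. Delete these two elements and apply induction.
\end{proof}

Given parameters $\theta$ and $N$, let $F\ominus A=\{t\in\R:|(t+A)\setminus F|\le\theta^2N\}$.

\begin{lemma}\label{minus}
Let $2/N\le\theta\le1/4$, and let $F,A\subseteq\R$ be finite with $|F|\le N$ and $|A|\ge\theta N$. Then $|F\ominus A|\le(|F|-|A|)_++3\theta N$.
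\end{lemma}
\begin{proof}
The set $B=F\ominus A$ is finite, and we may assume that $|B|\ge j:=\lceil\theta N\rceil$. By Lemma~\ref{pollard},
$$|B|(|A|-\theta^2N)\le\sum_{t\in F}r(t)\le j|F|+(|A|-j)(|B|-j).$$
Hence $(1-\theta)|B|\le|F|-|A|+j\le N$, and so $|B|\le|F|-|A|+j+\theta N/(1-\theta)$.
\end{proof}

We use the inequalities of Azuma and McDiarmid~\cite{M}. They bound the probability of a deviation $t$ by $2\exp(-t^2/(2\sum c_i^2))$, for a martingale with increments bounded by $c_i$, and for a function of independent variables which the $i$-th variable can change by at most $c_i$.

Let $\omega$ be a nonnegative function on the $\ell$-sets of edges of a hypergraph. For a set $E'$ of edges, $\omega(E')$ is the total weight of the $\ell$-subsets of $E'$, and $\|\omega\|_k$ is the largest total weight of the $\ell$-sets containing $k$ given edges. We need the cases $\ell\le2$ of the main theorem of~\cite{EGJ}.

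\begin{theorem}[Ehard, Glock, and Joos~{\cite[Theorem 1.3]{EGJ}}]\label{egj}
For $\delta\in(0,1)$ and $r\ge2$ there is $\xi>0$ such that the following holds for large $\Delta$. Consider an $r$-uniform hypergraph with edge set $E$, degrees at most $\Delta$, codegrees at most $\Delta^{1-\delta}$, and $|E|\le\exp(\Delta^{\xi^2})$. For $\ell=1,2$, take at most $\exp(\Delta^{\xi^2})$ nonnegative functions $\omega$ on $\ell$-sets of edges, each vanishing on sets that are not matchings and satisfying $\omega(E)\ge\|\omega\|_k\Delta^{k+\delta}$ for $1\le k\le\ell$. Then some matching $\mathcal M$ has $\omega(\mathcal M)=(1\pm\Delta^{-\xi})\omega(E)/\Delta^\ell$ for all these functions.
\end{theorem}

In a weighted family of sets, the {\it load\/} of a point, or of a pair of points, is the total weight of the members containing it.

\begin{lemma}\label{nibble}
Fix a positive integer $C$. Let $\mathcal F$ be a family of at most $n^C$ sets of size at most $C$, repetitions allowed, with weights $\phi(f)\ge n^{-C}$ whose total is between $n/C$ and $Cn$. Suppose that points have load at most $1+o(1)$ and pairs have load at most $n^{-1/3}$. Take at most $\exp(\log^4n)$ functions $\omega:\mathcal F\to[0,C]$ with $\sum_f\phi(f)\omega(f)\ge n/C$, and a symmetric $\psi:\mathcal F^2\to[0,C]$ with $\sum_{f'}\phi(f')\psi(f,f')\le C$ for all $f$. Then some family $\mathcal M$ of disjoint members of $\mathcal F$ satisfies, for all these $\omega$,
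$$\sum_{f\in\mathcal M}\omega(f)=(1+o(1))\sum_f\phi(f)\omega(f),\qquad
\sum_{\substack{f,f'\in\mathcal M\\ f\ne f'}}\psi(f,f')\le\sum_{f,f'}\phi(f)\phi(f')\psi(f,f')+o(n).$$
\end{lemma}
\begin{proof}
Rescale $\phi$ by $1-o(1)$ so that all loads are at most one. Let $\Delta=n^{C+1}$ and $\Delta^\delta=n^{1/3}$. Take $\lfloor\Delta\phi(f)\rfloor$ copies of each $f$, and extend each copy by new points to size $C+1$. Apply Theorem~\ref{egj} to the functions $\omega$ and to the function that equals $\psi+n^{-3/2}$ on disjoint pairs and zero on other pairs. This last function has total $\Omega(\Delta^2n^{1/2})$, and its two norms are $O(\Delta)$ and $O(1)$, so the hypotheses hold.
\end{proof}

\section{Proof of Theorem~\ref{th1}}

\begin{theorem}\label{many}
Fix $\alpha\in(0,1)$ and let $n$ be large. Let $G$ be a bidirected graph on $n$ vertices with a set $L$ of positive labels and weights $w$, and with no locked pair. Suppose that either $\delta(G)\ge2$, or $G$ is connected, $w\equiv0$, and at least $\alpha n$ vertices are inner. Then there is an antimagic labeling.
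\end{theorem}

This implies Theorem~\ref{th1}. Indeed, we can make the labels positive by adding a constant to all of them and compensating in $w$. If $u,v$ are locked, then $c_{uv}\equiv1$ or $c_{uv}\equiv-1$. So every edge contains exactly one of $u,v$, and the signs at $u$ are opposite to those at $v$. As $\delta(G)\ge2$, the graph is $K_{2,n-2}$.

For the rest of this section, $G,L,w$ are as in Theorem~\ref{many}. A {\it $(\gamma,\eta,D)$-frame\/} consists of the following.
\begin{enumerate}[(F1)]
\item A spanning subgraph $H$ with between $n-1$ and $2n$ edges, whose components have at least three vertices.
\item A set $Z$ of at most $\eta n$ vertices such that each component of $H-Z$ meets at most $D$ edges of $H$.
\item A set $\Gamma$ of at least $\gamma n$ edges of $H$ between inner vertices, of one of two kinds. In a {\it matching frame}, $\Gamma$ is an induced matching of $H-Z$, and both ends of an edge of $\Gamma$ are its {\it ports}. In a {\it star frame}, each edge of $\Gamma$ has one end in $Z$, its {\it center}, and one end outside $Z$, its {\it port\/}; the ports of different edges are distinct and nonadjacent in $H$, and $H$ has no stubs.
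\end{enumerate}
We also require that if $u$ is a port of $g$ and $d_H(u)=2$, then the edge of $H-g$ at $u$ does not lead to a stub.

Given a labeling $\sigma$ and a port $u$ of $g$, let $p(u)=s(u)-\eps(u,g)\sigma(g)$. A {\it test\/} consists of a label $y\in L$ and at most three functions $x\mapsto a+\kappa x$, where $a\in\R$ and $\kappa\in\{\pm1,\pm2\}$. In a star frame with at most $\log^2n$ centers, the third function may depend on the center. The {\it test values\/} of $g\in\Gamma$ are the values of these functions at $\sigma(g)$, together with the {\it port values\/} $p(u)+\eps(u,g)y$ for the ports $u$ of $g$. They will be the new sums when $\sigma(g)$ is exchanged with $y$. Given $R\subseteq\R$, we say that $g$ {\it passes\/} if all its test values lie in $R$ and each port value differs from all the other test values.

\begin{lemma}\label{approx}
For each $\gamma\in(0,1)$ there is $\beta\in(0,1)$ such that the following holds for all $\eta\in(0,1/5)$, all $D$, and large $n$. Take a $(\gamma,\eta,D)$-frame and sets $\Gamma_1,\Gamma_2\subseteq\Gamma$ of size at least $\eta n$, with $\Gamma_1=\Gamma_2=\Gamma$ for a matching frame. Then there are a labeling $\sigma$ and a set $R\subseteq\R$ such that
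\begin{enumerate}[(a)]
\item all but at most $4\eta n$ vertices have pairwise distinct sums outside $R$;
\item for each finite $X\subseteq\R$, at most $5\sqrt{n|X|}+\eta n$ ports have $p(u)\in X$;
\item every test is passed by at least $\beta|\Gamma_i|$ edges of $\Gamma_i$, for $i=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta=\gamma^2/2400$, $\mu=\gamma\theta/6$, $\beta=(\gamma\mu/2)^5/4$, and $N=|E(H)|$. Implied constants in this proof may depend on $\gamma,\eta,D$.

\head{Step 1: Label the edges outside $H$.}
Call a vertex {\it marked\/} if it meets such an edge; all stubs are marked. Give these edges distinct random labels, and let $w'$ be $w$ plus their contributions. If two marked vertices meet different sets of these edges, then their values of $w'$ agree with probability at most $1/(N+1)\le1/n$. Each marked vertex meets the same set as at most one other. So we may fix the labels so that at most $3n$ ordered pairs of marked vertices, equal pairs included, agree in $w'$. By the Cauchy--Schwarz inequality,
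\begin{equation}\label{marked}
\text{for each finite $X$, at most $\sqrt{3n|X|}$ marked vertices have $w'(v)\in X$.}
\end{equation}
Let $L'$ be the set of the $N$ unused labels.

Add to $Z$ the stubs with $w'(v)=0$. For each sign, if fewer than $\eta n$ leaves of that sign lie outside $Z$, add them too. Now $|Z|\le3\eta n+2\sqrt n$, and we disregard the $O(\sqrt n)$ edges of $\Gamma$ with a port in $Z$. The components $P$ of $H-Z$ are called {\it pieces}. The sets $E_P$ of edges of $H$ meeting them are pairwise disjoint.

The {\it class\/} $\chi(e)$ of $e\in E(H)$ is $+$ or $-$ if $e$ contains a leaf of that sign outside $Z$, and is $0$ otherwise. Let $\rho_\chi N$ be the number of edges of class $\chi$. Then $\rho_0\ge\gamma/2$, and each of $\rho_+,\rho_-$ is zero or at least $\eta/2$.

\head{Step 2: Few values are crowded.}
Throughout, $\Pr$ refers to giving the edges of $H$ independent uniform labels $x_e\in L'$. The {\it support\/} of an affine function of these labels is the set of edges on which it depends. A nonconstant affine function takes a given value with probability at most $1/N$. Two such functions with different supports take given values with probability at most $1/N^2$.

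Let $\lambda(t)=\sum_v\Pr(s(v)=t)$, so $\lambda(t)\le1+1/N$, and let $B=\{t:\lambda(t)>1-\mu\}$. We claim that
\begin{equation}\label{crowded}
|B|\le2\theta N.
\end{equation}
The set $Q=\{v:d_H(v)\ge2\}$ contains a port of each edge of $\Gamma$, so $|Q|\ge\gamma N/2$. Let $j=\lceil(1-\theta)N\rceil$ and $h_v(t)=(\Pr(s(v)=t)-j/N^2)_+$. For $v\in Q$, condition on all but two labels at $v$. Lemma~\ref{pollard} and convexity give $\sum_th_v(t)\le\theta^2$. Moreover,
$$\lambda(t)\le1-\theta|Q|/N+O(1/n)+\sum_{v\in Q}h_v(t).$$
As $\mu\le\theta|Q|/(3N)$, the last sum is at least $\theta|Q|/(2N)$ for each $t\in B$. This proves~\eqref{crowded}.

\head{Step 3: Choose $R$.}
Let $U$ consist of $L$, $-L$, and all numbers $w'(v)\pm x_1\pm\dots\pm x_i$ with $i\le D$ and $x_1,\ldots,x_i\in L$. Then $|U|=n^{O(1)}$. Independently give each $x\in L'$ a class $\chi(x)$, with probabilities $\rho_+,\rho_-,\rho_0$. Call the value $x$ {\it taken\/} if $\chi(x)=+$, and call $-x$ taken if $\chi(x)=-$. Independently select each $t\in U\setminus B$ with probability $\mu$. Let $R$ consist of $\R\setminus U$ and the selected values that are not taken. A value that is neither taken nor in $R$ is {\it open}. We regard all choices concerning $a$ and $-a$ as a single {\it coordinate\/} $a\ge0$. The coordinates are independent, and expectations below are over them.

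Let $\pi(t)$ be the probability that $t\in U$ is open; then $\pi(t)\ge\rho_0(1-\mu)$. The probability $\lambda_0(t)$ that $t$ is taken is exactly the contribution to $\lambda(t)$ of the leaves outside $Z$. Considering $t\in B$ and $t\notin B$ separately, we get
\begin{equation}\label{capacity}
\lambda(t)-\lambda_0(t)\le\pi(t)+1/N.
\end{equation}

\head{Step 4: Weight the labelings of the pieces.}
The {\it forms\/} of a piece $P$ are the functions $x_e$ for $e\in E_P$ and $s(v)$ for inner $v\in P$. They have different supports, except for a stub's sum $w'(v)\pm x_e$ and the label $x_e$, and in that case $w'(v)\ne0$. By~\eqref{marked}, for any $a\ne b$,
\begin{equation}\label{codeg}
\sum_P\Pr(\text{two forms of $P$ have absolute values $a$ and $b$})=O(n^{-1/2}).
\end{equation}
A {\it candidate\/} is an assignment $f:E_P\to L'$ under which the forms of $P$ have distinct absolute values, and the ports in $P$ that are not stubs have distinct values $p(u)$. These functions $p(u)$ have disjoint nonempty supports. So a random assignment is a candidate with probability $1-O(1/n)$. Give $f$ the weight
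$$\phi(f)=N^{-|E_P|}\prod_{e\in E_P}\frac{\mathbf 1[\chi(f(e))=\chi(e)]}{\rho_{\chi(e)}}\prod_{\text{inner }v\in P}\frac{\mathbf 1[s(v)\text{ is open}]}{\pi(s(v))}.$$
The factors depend on different coordinates. Thus $\phi(f)$ has expectation $N^{-|E_P|}$, and it is always $O(N^{-|E_P|})$. We view $f$ as the set consisting of $P$, its labels, and its sums at inner vertices, these being points of three disjoint ground sets. By~\eqref{codeg}, pairs have load $O(n^{-1/2})$; pairs involving a piece even have load $O(1/n)$.

The expected load of a piece is $1-O(1/n)$. For a label or a sum $z$, condition on the coordinate $|z|$. The expected load is then at most $1$ for a label, by the definition of $\rho_\chi$, and at most $1+O(1/n)$ for a sum, by~\eqref{capacity}. In each case the effects $c_b$ of the remaining coordinates satisfy $\sum c_b=O(1)$ and, by~\eqref{codeg}, $\max c_b=O(n^{-1/2})$. By McDiarmid's inequality, a deviation $n^{-1/10}$ has probability $\exp(-\Omega(n^{3/10}))$. So with high probability all points have load at most $1+o(1)$, and all pieces have load $1+o(1)$.

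For $t\in U$, let $\Lambda(t)$ be the total weight of the candidates in which some port $u$, not a stub, has $p(u)=t$. We claim that with high probability
\begin{equation}\label{Lambda}
\Lambda(t)\le4\quad\text{for all }t.
\end{equation}
For each such port fix an edge $e(u)$ in the support of $p(u)$; these edges are distinct. In the terms belonging to $u$, replace the indicator for $e(u)$ by $1$. This gives an upper bound for $\Lambda(t)$ with expectation at most $\sum_u1/(N\rho_{\chi(e(u))})\le3$. Every form other than $x_{e(u)}$ has a different support from $p(u)$, by the last requirement on a frame. So now $\max c_b=O(1/n)$ and $\sum c_b=O(1)$, and~\eqref{Lambda} follows as before.

\head{Step 5: Many edges pass each test.}
A function in a test has no effect if none of its values on $L'$ lies in $U$, since the port values lie in $U$. Hence there are only $n^{O(\log^2n)}$ tests to consider, and only $n^{O(1)}$ whose functions do not depend on the center. Fix a test and $i\in\{1,2\}$. Let $\omega(f)$ be the number of edges of $\Gamma_i\cap E_P$ that pass under $f$.

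Call $f$ {\it suitable\/} for $g\in\Gamma_i\cap E_P$ if no test value of $g$ lies in $B$ or is the sum at a vertex of $P$, and each port value differs from the other test values. We first exclude three kinds of edges $g$.
\begin{itemize}
\item A port value is constant and lies in $B$. Then the port is a stub, so we have a matching frame. By~\eqref{marked} and~\eqref{crowded}, there are at most $\sqrt{24\theta}\,n\le|\Gamma_i|/10$ such edges.
\item A function $a+\kappa x_g$ is identically the sum at a vertex $v\in P$. Then $v$ is a stub with $w'(v)=a$, and again we have a matching frame. There are $O(\sqrt n)$ such edges.
\item The port value at $u$ is identically the sum at a vertex $v\in P$. Then $d_H(u)=2$, and $v$ is a neighbor of $u$ in $H-g$ with $d_H(v)=1$. So $v$ is a leaf, whence $w\equiv0$. Also $w'(u)=\pm y\ne0$, so $u$ is marked. There are $O(\sqrt n)$ such edges.
\end{itemize}
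A port value is never identical to another test value of $g$, as their supports differ. Thus for every other $g$, a random assignment is a suitable candidate with probability at least $1-10\theta-O(1/n)$.

Fix a suitable $f$ and condition on $\phi(f)>0$. For a test value $t\in U$, this imposes at most one condition on the coordinate $|t|$: that the label $|t|$ has class $0$, that $-t$ is taken, or that $-t$ is open. In each case $t\in R$ with probability at least $\rho_0\mu$. If $t$ and $-t$ are different test values, only the first condition is possible, and both lie in $R$ with probability at least $\rho_0\mu^2$. There are at most five test values, so the expectation of $\sum_f\phi(f)\omega(f)$ is at least $(\rho_0\mu)^5|\Gamma_i|/2\ge2\beta|\Gamma_i|$.

The coordinate $b$ affects only those terms in which a form or a test value is $\pm b$. Nonconstant functions contribute $O(1)$ to each effect $c_b$ and $O(n)$ to $\sum c_b$. The constant ones are the port values of stubs, and by Step 1 the squares of their contributions add up to $O(n)$. So $\sum c_b^2=O(n)$. By McDiarmid's inequality, with high probability $\sum_f\phi(f)\omega(f)\ge\frac32\beta|\Gamma_i|$ for all tests and both $i$.

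\head{Step 6: Label $H$.}
Fix coordinates with all these properties. Apply Lemma~\ref{nibble} to the candidates of positive weight, with the functions from Step 5 and the constant function $1$. Let $\psi(f,f')$ be the number of values $p(u)$, at ports that are not stubs, common to $f$ and $f'$. The resulting family $\mathcal M$ labels all but $o(n)$ pieces with distinct labels. Extend this arbitrarily to a labeling $\sigma$.

In the pieces labeled by $\mathcal M$, inner vertices have distinct open sums and leaves have distinct taken sums. This gives (a), and (c) is immediate. By~\eqref{Lambda},
$$\sum_{f,f'}\phi(f)\phi(f')\psi(f,f')=\sum_t\Lambda(t)^2\le(4+o(1))n.$$
So among the ports in these pieces that are not stubs, at most $6n$ ordered pairs agree in $p$. At most $\sqrt{6n|X|}$ of them have $p(u)\in X$. Together with~\eqref{marked} for the stubs, this gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{many}]
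We show that for each $\gamma$, if $\eta$ is small enough, then a $(\gamma,\eta,D)$-frame yields an antimagic labeling for every fixed $D$ and large $n$. For star frames we assume that all edges of $\Gamma$ have the same sign $\eps$ at their centers, and that either there are at most $\log^2n$ centers or each star of $\Gamma$ has at most $n/\log^2n$ edges.

We first check that this suffices. Choose $\eta_1$ small enough for $\gamma=\alpha/5$, and then $\eta_2$ small enough for $\gamma=\eta_1/20$. Let $M$ be a maximal matching among the inner vertices. Form $H_0\supseteq M$ by taking a spanning tree of each component of $G$, and one more edge in each component that is not a tree. Then $H_0$ has $n-1$ or $n$ edges, and no component of $H_0$ is a path on three vertices.

Suppose $|M|\le\eta_1n/4$. Obtain $H$ from $H_0$ by adding an edge at each stub. Let $Z$ consist of $V(M)$ and the vertices with $d_H(v)>8/\eta_1$. Each component of $H-Z$ is a single leaf or an inner vertex with some of its leaves. Each inner vertex outside $Z$ has an edge of $H$ to an inner vertex in $Z$; choose one. By halving the set of chosen edges twice, we meet the two extra assumptions and get a star frame with parameters $(\alpha/5,\eta_1,8/\eta_1)$.

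Suppose $|M|>\eta_1n/4$, and let $H=H_0$. If an edge of $M$ has an end $u$ of degree two in $H$ whose other edge leads to a stub $u'$, replace it by $uu'$. The result is a matching that satisfies the last requirement on a frame. Contracting its edges leaves a $3$-colorable graph, so a third of them form an induced matching. Let $D_0=\lceil4/\eta_2\rceil$. Put into $Z$ the vertices of degree more than $D_0$, a vertex of the cycle in each component of order more than $D_0$, and at most $n/D_0$ further vertices that split the remaining trees into parts of order at most $D_0$. Then $|Z|\le4n/D_0$. Deleting the matching edges that meet $Z$ gives a matching frame with parameters $(\eta_1/20,\eta_2,D_0^2)$.

Now fix a frame, take $\beta$ from Lemma~\ref{approx}, and let $\zeta=\beta^2/200$. The sets $\Gamma_i$ are specified below. Starting from the labeling $\sigma$ given by the lemma, we make at most $6\eta n$ exchanges. Passing a test always refers to $\sigma$. An edge of $\Gamma$ is {\it intact\/} if no edge at its ports has taken part in an exchange. Let $X$ be the set of current sums that lie in $R$. At all times $|X|\le28\eta n$, and at most $24\eta n$ edges of $\Gamma$ are not intact.

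An edge {\it passes freshly\/} if it passes, is intact, and has no test value in $X$. Its test values then differ from all current sums. If the functions do not depend on the center, then by (b) all but $O(\sqrt\eta\,n)$ of the passing edges pass freshly. Here and below, the constant in $O(\sqrt\eta\,n)$ depends only on $\gamma$, so such terms are negligible when $\eta$ is small.

Let $W$ be a set of vertices that we ignore for the moment. An exchange is {\it safe\/} if no two vertices outside $W$ with different sums receive equal sums. Consider exchanging a fixed edge $e$, with label $y$, and a variable edge $g\in\Gamma_1$ with no port on $e$. Form the test from $y$ and the nonconstant functions~\eqref{swap} of the vertices outside $W$, other than the ports of $g$. In each use below there are at most three of these, and they do not depend on $g$. Two of them agree for at most one $x$ unless they are identical, in which case the two sums were already equal. Hence
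\begin{equation}\label{safe}
\text{all but at most three such edges $g$ that pass freshly give a safe exchange.}
\end{equation}
By (c), this leaves more than $\beta|\Gamma_1|/2$ choices of $g$.

\head{Case 1: The frame is a matching frame.}
Let $W=\emptyset$. If $s(z)=s(z')$, choose $e$ containing exactly one of $z,z'$. Make a safe exchange with an edge $g$ containing neither. This separates $z$ from $z'$, so the number of different sums increases. By (a), we finish after at most $4\eta n$ exchanges.

\head{Case 2: The frame is a star frame, and some star has at least $\zeta|\Gamma|$ edges.}
Let $\Gamma_1=\Gamma_2$ be this star and let $W=\emptyset$. Suppose $s(z)=s(z')$. The function $c_{zz'}$ has a common value on the edges of $\Gamma_1$ whose port is neither $z$ nor $z'$. Since $z,z'$ are not locked, it has a different value on some edge $e$ of $G$. Apply~\eqref{safe}, using the functions of the center and of the ends of $e$. We get a safe exchange that separates $z$ from $z'$, and finish as in Case 1.

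\head{Case 3: The frame is a star frame, and all stars have fewer than $\zeta|\Gamma|$ edges.}
Let $\Gamma_1$ be a union of largest stars with $\zeta|\Gamma|\le|\Gamma_1|\le2\zeta|\Gamma|$, let $W$ be the set of their centers, and let $\Gamma_2=\Gamma\setminus\Gamma_1$. If $d$ is the largest size of a star in $\Gamma_2$, then $|W|d\le2\zeta|\Gamma|$. We proceed in three rounds.

\begin{enumerate}[(1)]
\item Make the sums outside $W$ distinct, using $\Gamma_1$ as in Case 1.

\item For each center $v\notin W$ in turn, take an edge of $\Gamma_2$ at $v$. Exchange its label with that of a random edge of $\Gamma_1$, chosen uniformly among the intact edges for which the exchange is safe. The resulting sum $S(v)$ is not changed later in this round. For $g\in\Gamma_2$ with center $v$, let $p^*(g)=S(v)-\eps\sigma(g)$. We claim that with positive probability both of the following hold.
\begin{enumerate}[(i)]
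\item For every test with a label $y$ and two functions, at least $\beta^2|\Gamma_2|/4$ passing edges $g\in\Gamma_2$ are such that $p^*(g)+\eps y$ lies in $R$ and differs from the port value.
\item At most $2n+4n^2/(\beta|\Gamma_1|)$ ordered pairs of edges of $\Gamma_2$ agree in $p^*$.
\end{enumerate}
Given the earlier choices, $S(v)$ is uniform on at least $\beta|\Gamma_1|/2$ values. Edges with the same center have different values of $p^*$. So (ii) has probability at least $1/2$, by Markov's inequality.

If there are at most $\log^2n$ centers, then (i) follows from (c), with $x\mapsto S(v)+\eps(y-x)$ as the third function. Otherwise, fix a test and a passing edge $g$ at $v$. When $v$ is treated, $p^*(g)+\eps y$ has the form $a+\eps x$, where $x$ is the label of the random edge. Add this function to the two used in~\eqref{safe}. It follows that $g$ has the property in (i) with conditional probability at least $\beta/3$. There are at least $\beta|\Gamma_2|$ passing edges, and each center accounts for at most $n/\log^2n$ of them. By Azuma's inequality, (i) fails for this test with probability $\exp(-\Omega(\log^2n))$. Only $n^{O(1)}$ tests matter, so the claim follows. Fix such an outcome.

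\item Now no vertex is ignored. There are at least $n-|W|$ different sums, so it is enough to make at most $|W|$ exchanges, each of which separates a tied pair and creates no new tie. Suppose $s(z)=s(z')$, and let $e$, with label $y$, contain exactly one of $z,z'$. Apply (i) to $y$ and the functions of the ends of $e$.

Discard the edges whose center is $z$, $z'$, or an end of $e$, or has the same sum as an end of $e$, or lies on an edge exchanged earlier in this round. Since the sums outside $W$ are distinct, this discards at most $(3|W|+6)d\le18\zeta|\Gamma|$ edges. For each remaining $g$, the new sum at its center would be $p^*(g)+\eps y$. Discard $g$ if this lies in $X$, if $g$ does not pass freshly, or if its port is $z$, $z'$, or an end of $e$. By (ii) and the Cauchy--Schwarz inequality, this discards $O(\sqrt\eta\,n)$ edges. Finally, discard the at most three edges at each center for which two nonidentical functions~\eqref{swap}, among those of the center and the ends of $e$, take the same value. As
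$$\beta^2|\Gamma_2|/4-18\zeta|\Gamma|-O(\sqrt\eta\,n)\ge(0.125-0.09)\beta^2|\Gamma|-O(\sqrt\eta\,n)>0,$$
some edge remains, and it gives the required exchange.
\end{enumerate}
The three rounds use at most $4\eta n+|Z|\le6\eta n$ exchanges in total.
\end{proof}

\section{Proof of Theorem~\ref{th2}}

The following lemma will deal with the vertices that have many leaves.

\begin{lemma}\label{stars}
There is an integer $K\ge5$ with the following property. Take $h\ge2$ disjoint stars with centers $v_1,\ldots,v_h$ and sizes $d_1\ge\dots\ge d_h\ge K$, and a set of $N=\sum d_i$ real labels. Suppose that each center $v$ has a weight, and has the same sign $\eps_v$ on all its edges. Let $X\subseteq\R$ with $|X|\le5N$. If some labeling has $s(v_1)\ne s(v_2)$, then some labeling gives the centers distinct sums outside $X$.
\end{lemma}

\begin{proof}
Let $J=30$, $\zeta=10^{-5}$ and $\tau=\zeta/200$, and take $K$ large in terms of these. Note that $h\le N/K$.

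\head{Case 1: $d_1\ge\zeta N$.}
Start with a labeling having $s(v_1)\ne s(v_2)$. For $i=h,\ldots,3$, redistribute the labels on the stars at $v_1$ and $v_i$. By~\eqref{subsets}, there are more than $K\zeta N$ possible values of $s(v_i)$. Choose one that avoids $X$ and the sums already chosen, and keeps $s(v_1)\ne s(v_2)$. Finally redistribute the labels at $v_1$ and $v_2$. Both sums are injective functions of the total label at $v_2$, and their difference is injective or a nonzero constant. So at most $2(5N+h)+1$ of the more than $K\zeta N$ totals are excluded.

\head{Case 2: $d_1<\zeta N$.}
Choose $r$ with $\zeta N\le d_1+\dots+d_r\le2\zeta N$. Let $W=\{v_1,\ldots,v_r\}$ and $d=d_r$, so that $rd\le2\zeta N$. At each $v_i\notin W$, call $\lfloor d_i/2\rfloor$ edges {\it spare}, and label them arbitrarily. For a spare edge $g$ at $v$, let $p(g)=s(v)-\eps_v\sigma(g)$ and $F(g,y)=p(g)+\eps_vy$. Thus $F(g,y)$ is the sum that $v$ would have if $g$ had label $y$. Complete the stars with centers $v\notin W$ one at a time, so that
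\begin{itemize}
\item $s(v)$ avoids $X$ and the earlier sums;
\item $F(g,y)\in X$ for at most a fraction $\tau$ of the pairs of a spare edge $g$ at $v$ and a label $y$;
\item at most a fraction $\tau$ of the spare edges at $v$ repeat a value of $p$ from an earlier star.
\end{itemize}
By double counting, these conditions exclude at most $5N+h+6N/\tau$ values of $s(v)$. By~\eqref{subsets}, more than $K\zeta N/2$ are available. Remove the repeating edges from the set of spare edges. At least $0.49N$ remain, and their values $p(g)$, which we now keep fixed, are distinct.

Call $y$ {\it good\/} if $F(g,y)\in X$ for at most $N/100$ spare edges $g$. At most $100\tau N=\zeta N/2$ labels are not good, and $Jr\le\zeta N/2$. So we can label the stars centered in $W$ so that each has $J$ good labels.

Treat the vertices $v\in W$ in turn. We exchange the good labels $y_1,\ldots,y_J$ at $v$ with the labels of spare edges at $J$ different centers. Call $g$ {\it eligible for $i$\/} if its center was not involved in an earlier exchange, and $F(g,y_i)$ is neither in $X$ nor the current sum at a center. At least $0.48N-Jrd-2h\ge0.47N$ spare edges are eligible for each $i$. Say that $(g,i)$ and $(g',i')$ {\it clash\/} if $g,g'$ have the same center or $F(g,y_i)=F(g',y_{i'})$. For each $i'$, a given pair clashes with at most $d+2$ pairs $(g',i')$, and $2J(d+2)\le N/100$.

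For each $i$, choose $g_i^-$ among the $N/20$ eligible edges with smallest labels, and $g_i^+$ among the $N/20$ with largest labels, so that no two of the pairs $(g_i^\pm,i)$ clash. For each $i$, at least $N/3$ eligible edges $g$ have a label strictly between those of $g_i^-$ and $g_i^+$ and are such that $(g,i)$ clashes with none of these pairs. Over all $i$ and $g$, the tuples
$$(g_1^+,\ldots,g_{i-1}^+,\,g,\,g_{i+1}^-,\ldots,g_J^-)$$
have distinct total labels, so they give distinct new sums at $v$.

For fixed $i$, this new sum is $a_i+\eps_v\sigma(g)$ for a constant $a_i$, while the center $u$ of $g$ gets $s(u)+\eps_u(y_i-\sigma(g))$. If $\eps_u=\eps_v$, these agree for at most one $g$ at each $u$. If $\eps_u=-\eps_v$, they agree for at most one center $u$. Discarding these at most $h+d$ edges for each $i$ leaves at least $JN/4>5N+h+2J$ tuples. One of them gives $v$ a sum that avoids $X$, the current sums at centers, and the values $F(g_i^\pm,y_i)$. Make the corresponding exchanges. The centers outside $W$ and the treated vertices of $W$ again have distinct sums outside $X$.
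\end{proof}

We now prove Theorem~\ref{th2}. No pair is locked, since a constant difference $s(u)-s(v)$ would equal $\pm\sum_{x\in L}x$. Let $G$ have $n$ vertices, of which $k$ are inner. By Theorem~\ref{many}, we may assume that $q:=10Kk\le10^{-13}n$. By reversing all signs if necessary, we may assume that at least half of the leaves are positive.

An inner vertex is {\it heavy\/} if it is adjacent to at least $4K$ leaves, and {\it light\/} otherwise. Some vertex is heavy, as $4Kk<n-k$. An edge from a heavy vertex to a leaf is {\it free}. We label the free edges last. Before that, we must ensure that no label left for them is the sum at another vertex.

Let $T$ be a spanning tree with as many vertices of degree one as possible, rooted at a heavy vertex. Stubs are taken with respect to $T$; they are light. Let $e_v$ be the edge from $v$ to its parent. We will use the following observation:
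\begin{equation}\label{bare}
\text{if $v_1v_2v_3v_4v_5$ is a path in $T$ and $d_T(v_i)=2$ for all $i$, then $d_G(v_3)=2$.}
\end{equation}
Indeed, suppose $v_3z\in E(G)\setminus E(T)$. By symmetry, the path in $T$ from $v_3$ to $z$ begins with $v_3v_4v_5$. Replace $v_4v_5$ by $v_3z$. If $z=v_5$, we gain one vertex of degree one. Otherwise we gain two and lose at most one. Both contradict the choice of $T$.

\head{Step 1: Label the edges outside $T$.}
Choose one such edge at each stub, and give the smallest labels to the other edges outside $T$. Let $L'$ be the set of remaining labels, and let $N=|L'|\ge n-1$. The $10q$ largest labels are called {\it top\/} labels; they will be kept for free edges.

From now on, $w(v)$ denotes the contribution at $v$ of the labeled edges outside $T$. Label the chosen edges one at a time with labels of $L'$ that are not top, so that each end $v$ that is a stub gets $w(v)\notin L'\ominus\eps(v,e_v)L'$, where $\theta=1/10$. By Lemma~\ref{minus}, each end excludes at most $0.3N$ labels, so this is possible. Afterwards, for every stub $v$, the set
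$$A_v=\{x\in L':w(v)+\eps(v,e_v)x\notin L'\}$$
has more than $0.01N$ elements. In the rest of the proof, $\theta=10^{-5}$.

\head{Step 2: Define sets of admissible labels.}
Working towards the root, we define $A_v\subseteq L'$ whenever $e_v$ is not free. For stubs this has been done. If $v$ is heavy or a leaf, let $A_v=L'$. Otherwise $v$ is light, with children $u_1,\ldots,u_j$, where $j\ge1$. Let
$$F_j=L',\qquad F_{i-1}=\big(F_i\ominus\eps(v,e_{u_i})A_{u_i}\big)\cup\{w(u_i)\}\quad(i=j,\ldots,1).$$
Put $x\in L'$ into $A_v$ if $w(v)+\eps(v,e_v)x\notin F_0$. Such labels will allow us to keep $s(v)$ outside $L'$.

On long directed paths this rule alone gives too few labels, so we also allow a sum to equal a label that is already in use. Suppose that $v$ and its child $u$ have degree two in $G$, and that $u$ has a child $u'$ with $d_T(u')\ge2$. A {\it shortcut\/} for $x\in L'$ is a choice of labels from $L'$ for $e_u$ and from $A_{u'}$ for $e_{u'}$, distinct from each other and from $x$, such that $s(u)=x$ and $s(v)<0$ when $e_v$ has label $x$. Put $x$ into $A_v$ also if it has more than $\theta^2N$ shortcuts.

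\head{Step 3: Every $A_v$ has at least $0.006N$ elements.}
Suppose not, and take a counterexample $v$ farthest from the root. At $v$ and its descendants, Lemma~\ref{minus} gives $|F_{i-1}|\le(|F_i|-|A_{u_i}|)_++4\theta N$. So a light vertex among them with at least two children has at least $0.012N-8\theta N>0.01N$ admissible labels. With one child, it has at most $4\theta N$ fewer than that child. It follows that below $v$ there is a path of $100$ light vertices of degree two in $T$, each with at least $0.006N$ and fewer than $0.01N$ admissible labels. Take five consecutive vertices $v_0,\ldots,v_4$ from its middle, ordered towards the root. By~\eqref{bare}, they have degree two in $G$ and weight zero. Write $A_i=A_{v_i}$.

For $1\le i\le4$, regard $s(v_i)$ as a function of the labels $x\in A_{i-1}$ on $e_{v_{i-1}}$ and $x'\in L'$ on $e_{v_i}$. If $x'\notin A_i$, then $s(v_i)\notin L'$ for at most $\theta^2N$ values of $x$. So the number of pairs with $s(v_i)\notin L'$ is at most
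$$0.01N|A_{i-1}|+\theta^2N^2\le0.02N|A_{i-1}|.$$
Call $x\in A_{i-1}$ {\it stuck\/} if $s(v_i)\in L'$ for at least $0.9N$ values of $x'$. Then at least $4/5$ of the elements of $A_{i-1}$ are stuck. In particular, $s(v_i)$ is not $-x-x'$. Say that $v_i$ has type 1, 2, or 3 if $s(v_i)$ is $x-x'$, $x'-x$, or $x+x'$, respectively. Let $L^+$ be the upper half of $L'$. As all labels are positive, stuck labels lie in $L^+$ for type 1, and outside $L^+$ for types 2 and 3.

If $v_i$ has type 1, then $A_i$ contains all but the $\lfloor\theta^2N\rfloor+1$ smallest elements of $A_{i-1}$, since negative sums are outside $L'$. If $v_i$ has type 3, then $L^+\setminus A_i\subseteq L^+\ominus A_{i-1}$, so $|A_i\cap L^+|\ge|A_{i-1}|-3\theta N$ by Lemma~\ref{minus}. In both cases $|A_i\cap L^+|>0.002N>|A_i|/5$. Hence, if $i<4$, the vertex $v_{i+1}$ has type 1. Therefore either $v_1,v_2$ both have type 2, or $v_3,v_4$ both have type 1.

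Let $v_i,v_{i+1}$ be such a pair, and let $x\in A_{i-1}$ be stuck. For each $x'$ with $s(v_i)\in L'$, try the label $x''=s(v_i)$ on $e_{v_{i+1}}$. For type 2 we get $s(v_{i+1})=-x$, which is a shortcut unless $x''=x$. For type 1 we get $s(v_{i+1})=x'-x''$, which is a shortcut whenever $x''>x'$; and the relation $x'+x''=x$ is symmetric in $x',x''$. In both cases, $x$ occurs in a shortcut for at least $0.4N$ labels $x''$. If $S\ge0.0048N$ is the number of stuck labels, then
$$0.4NS\le|A_{i+1}|S+\theta^2N^2\le0.01NS+\theta^2N^2,$$
a contradiction.

\head{Step 4: Label the edges of $T$ that are not free.}
We work away from the root. The sum at a light vertex or a leaf becomes {\it fixed\/} when its last edge is labeled. We use distinct labels that are not top, and keep the fixed sums distinct from each other and from the negatives of the top labels.
\begin{itemize}
\item At a heavy vertex, label each edge $e_u$ to a child, if it is not free, from $A_u$.
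\item At a light vertex $v$ with children and with $w(v)+\eps(v,e_v)\sigma(e_v)\notin F_0$, label $e_{u_1},\ldots,e_{u_j}$ in order. Take the label of $e_{u_i}$ from $A_{u_i}$ so that the partial sum at $v$ is then outside $F_i$. Finally $s(v)\notin L'$. If $d_T(u_j)=1$, then $s(v)$ and $s(u_j)$ are fixed at the same time. They agree for at most one label, since $w(u_j)\in F_{j-1}$.
\item At any other light vertex $v$ with children, the label $\sigma(e_v)\in A_v$ has more than $\theta^2N$ shortcuts. Use one of them, and continue at the grandchild $u'$. Each of the two new labels determines the shortcut, and so does $s(v)$.
\end{itemize}
At every choice there are more than $\theta^2N>100q$ options. At most $q$ labels of $L'$ have been used and at most $q$ sums have been fixed, so fewer than $50q$ options are excluded.

The one sum that we cannot vary is $s(u)=\sigma(e_v)$ in a shortcut. However, a fixed sum in $L'$ arises only at a positive leaf or in a shortcut. In each case it is the label of an edge, and these edges are different for different vertices. So this sum causes no tie. The same observation shows that no unused label is a fixed sum.

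\head{Step 5: Label the free edges.}
At most $k$ unused labels are negatives of fixed sums, and none of these is top. Put them on free edges at positive leaves, using at most half of the free edges at each heavy vertex. This is possible because at least $(n-k)/2-4Kk\ge3k$ free edges have a positive leaf. From now on, only the edges that are still unlabeled are called free. There are at least $0.9n$ of them, and at least $2K$ at each heavy vertex.

However we complete the labeling, the leaves and the light vertices have distinct sums. These lie in the set $X$ consisting of the fixed sums, the unused labels, and the negatives of the unused labels; note that $|X|\le2n$. It remains to separate the heavy vertices from each other and from the rest. Let $b$ be the largest label that is not top. Every vertex meets at most $q$ edges that are not free, and their labels are at most $b$.

\head{Case 1: There is only one heavy vertex $v$.}
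If $v$ has at least $K$ free edges of each sign, then by~\eqref{subsets} its sum can take more than $0.45Kn>|X|$ values, and we are done. Otherwise, put all top labels on free edges having the more frequent sign at $v$, and complete the labeling arbitrarily. Then
$$|s(v)|\ge\max L+(10q-1)b-(q+K)b>\max\{\max L,\,qb\},$$
so $|s(v)|$ exceeds the absolute value of every other sum.

\head{Case 2: There are at least two heavy vertices.}
At each heavy vertex take the star of free edges having the more frequent sign there. These stars have at least $K$ edges each and at least $0.45n$ edges in total. Let $v_1,v_2$ be the centers of the two largest. Some completion has $s(v_1)\ne s(v_2)$. Indeed, if $c_{v_1v_2}$ is not constant on the free edges, then an exchange alters $s(v_1)-s(v_2)$. If it is constant, it equals $1$ or $-1$, and the top labels give $|s(v_1)-s(v_2)|\ge10qb-2qb>0$.

Take such a completion, and regard the labels outside the stars as contributions to the weights. Lemma~\ref{stars} permutes the labels on the stars so that the heavy vertices get distinct sums outside $X$. The resulting labeling is antimagic, and Theorem~\ref{th2} follows. \qed

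\end{document}
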